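\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\op}{\operatorname{Op}_h}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hinf}{O(h^\infty)}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title[A short proof of the improved fractal Weyl bound]{A short proof of the improved fractal Weyl upper bound in obstacle scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the resonances of the Dirichlet Laplacian outside several strictly convex planar obstacles. Vacossin showed that the exponent in the fractal Weyl upper bound can be lowered in any strip whose depth is less than half the classical decay rate. We give a short proof of his theorem, in its general form for open quantum hyperbolic maps, and obtain a gain six times as large. A Schur complement localizes a power of the quantum map near the trapped set, and there each factor is replaced by its linearization. The argument needs no escape function and no asymptotic expansion of propagated states.
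\end{abstract}

\maketitle

\section{Introduction}

\subsection{The improved fractal upper bound}\mbox{}

\para{Scattering by convex obstacles.}
Let $\mathcal O\subset\R^2$ be a finite union of bounded, smooth, strictly convex obstacles with disjoint closures. We impose Ikawa's condition: none of the closures meets the convex hull of two others. The resonances are the poles of the meromorphic continuation of $(-\Delta-\lambda^2)^{-1}$, where $\Delta$ is the Dirichlet Laplacian outside $\mathcal O$. Let $N(r,\gamma)$ be their number, with multiplicity, in $\{r\le\re\lambda\le r+1,\ \im\lambda\ge-\gamma\}$.

\para{Fractal Weyl bounds.}
The billiard flow is hyperbolic on its trapped set, whose Hausdorff dimension we write as $2d_H+1$. The basic estimate is due to Nonnenmacher, Sj\"ostrand and Zworski.

\begin{thm}[{\cite[Theorem 1]{NSZ14}}]\label{thm:NSZ}
For each $\gamma>0$, $N(r,\gamma)=O(r^{d_H})$ as $r\to\infty$.
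\end{thm}

Let $\varphi_u$, $\lambda_{\max}$ and $P$ be the logarithm of the unstable Jacobian, the largest Lyapunov exponent and the topological pressure of the billiard map (see \S\ref{sec:statement}). Let $t_{ret}$ be the time between two collisions. The classical decay rate $\gamma_{cl}>0$ is the zero of the increasing function $s\mapsto P(st_{ret}-\varphi_u)$, see \cite{BR75}. Hence
\begin{equation}\label{eq:sigma}
\sigma(\gamma)=\max\Big(0,\,-\frac{P(2\gamma t_{ret}-\varphi_u)}{\lambda_{\max}}\Big)
\end{equation}
is nonincreasing, and it is positive exactly when $\gamma<\gamma_{cl}/2$. Vacossin \cite{Va23} proved the following theorem with $\sigma/6$ in place of $\sigma$.

\begin{thm}\label{thm:obstacle}
Given $\gamma,\eps>0$, there is $C$ such that
\[
N(r,\gamma)\le C\,r^{d_H-\max(\sigma(\gamma)-\eps,\,0)},\qquad r\ge1 .
\]
\end{thm}

\para{Related results in open hyperbolic systems.}
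Fractal upper bounds originate in the work of Sj\"ostrand \cite{Sj90}. An improvement for $\gamma<\gamma_{cl}/2$ was first found by Naud \cite{Na14}, for convex co-compact hyperbolic surfaces. Dyatlov \cite{Dy19} obtained the explicit gain $1-d_H-2\gamma$ for these surfaces, and Dyatlov and Jin \cite{DJ17} did the same for open baker's maps. Formula \eqref{eq:sigma} gives exactly this gain when $\varphi_u=t_{ret}$ is constant. Further improvements have recently been obtained by Cunningham \cite{Cu26} for both models and by Soares \cite{So26} for the surfaces. For obstacles and general open quantum maps, \cite{Va23} is the only earlier proof we know of.

\subsection{Statement of the main theorem}\label{sec:statement}
Theorem \ref{thm:obstacle} follows from a result on open quantum maps, through the reduction of \cite{NSZ14}. We use the setting of \cite{NSZ14,Va23}. There the operators act on a disjoint union of bounded intervals. We translate these intervals into a single copy of $\R$ and extend the operators by zero.

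\subsubsection{Open quantum hyperbolic maps}
Let $F:\widetilde D\to\widetilde A$ be a smooth symplectomorphism between bounded open subsets of $T^*\R=\R^2$. The trapped set $\T$ consists of the points $\zeta$ such that $F^j\zeta$ is defined for all $j\in\Z$. We suppose that it is nonempty, compact and totally disconnected, and we write $2d_H$ for its Hausdorff dimension. We also suppose that it is hyperbolic: there are a continuous invariant splitting into lines $\R^2=E_u(\zeta)\oplus E_s(\zeta)$ over $\T$ and $\lambda_0>0$ such that
\[
\|dF^{n}|_{E_s}\|+\|dF^{-n}|_{E_u}\|\le Ce^{-\lambda_0n},\qquad n\ge0 .
\]
Put
\[
J^u_n(\zeta)=\|d_\zeta F^n|_{E_u}\|,\qquad \varphi_u=\log J_1^u,\qquad
\lambda_{\max}=\sup_{\zeta\in\T}\limsup_{n\to\infty}\frac1n\log J^u_n(\zeta).
\]
A set $E\subset\T$ is $(n,s)$-separated if $\max_{0\le j<n}|F^j\zeta-F^j\zeta'|>s$ for all distinct $\zeta,\zeta'\in E$. With $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ F^j$, the pressure of $\varphi\in C(\T)$ is
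\[
P(\varphi)=\sup_{s>0}\ \limsup_{n\to\infty}\frac1n\log\sup\Big\{\sum_{\zeta\in E}e^{S_n\varphi(\zeta)}: E\text{ is $(n,s)$-separated}\Big\}.
\]

\para{Assumptions of Theorem \ref{thm:main}.}
Fix $R>0$ and let $\Omega=\{|\re z|<R,\ |\im z|<R\}$. Let $M(z)=M(z;h)$, $z\in\Omega$, be a holomorphic family of trace class operators on $L^2(\R)$. We assume the following, uniformly in $z$.
\begin{itemize}
\item[(H1)] $M(z)$ is a Fourier integral operator of class $I_{0^+}$ associated with $F$ (see \S\ref{sec:FIO}), and $\|M(z)\|\le C$.
\item[(H2)] On an open neighborhood $V$ of $\T$, the amplitude of $M(z)$ is
\[
\alpha_z=e^{-(\im z)\,t_{ret}},
\]
where $t_{ret}$ is smooth and $0<\inf_Vt_{ret}\le\sup_Vt_{ret}<\infty$. This means that the Weyl symbol $b_z\in S_{0^+}$ of $M(z)^*M(z)$ equals $\alpha_z^2+O(h^{1-\eta})$ on $V$, for all $\eta>0$.
\end{itemize}
Let $m_M(\Omega')$ be the number of zeros of $\det(1-M(z))$ in $\Omega'\subset\Omega$, with multiplicity, and define $\sigma$ by \eqref{eq:sigma}.

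\begin{thm}\label{thm:main}
Let $0<\gamma<R$, $0<R'<R$ and $\eps>0$. There is $C$ such that, for small $h$,
\[
m_M\big(\{|\re z|<R',\ -\gamma\le\im z\le0\}\big)\le C\,h^{-d_H+\sigma(\gamma)-\eps}.
\]
\end{thm}

\begin{rem}
The main theorem of \cite{Va23} (Theorem 3 there) has the exponent
\[
-d_H+\max\big(p(\gamma+\eps)-\eps,\,0\big),\qquad p(\beta)=-\frac{P(2\beta t_{ret}-\varphi_u)}{6\lambda_{\max}} .
\]
If the maximum is positive, then $\sigma(\gamma)\ge6p(\gamma+\eps)>p(\gamma+\eps)$, so Theorem \ref{thm:main} is stronger. If the maximum is zero, the assertion is the earlier bound $O(h^{-d_H})$ for quantum monodromy operators, \cite[Theorem 4]{NSZ14}. That bound is quoted in \cite{Va23}, and we quote it in the same way. Its only role is to remove the loss $h^{-\eps}$ when no improvement is claimed, and it is not used in the proof of Theorem \ref{thm:main}.
\end{rem}

\subsubsection{Application to scattering by a potential}
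The corresponding result of \cite{Va23} for Schr\"odinger operators improves by the same factor.

\begin{thm}\label{thm:potential}
Let $\mathcal V\in C_c^\infty(\R^2;\R)$, and let $E_0>0$ be a regular value of $|\xi|^2+\mathcal V(x)$. Suppose that the trapped set at energy $E_0$ is hyperbolic, with topological dimension one and Hausdorff dimension $2d_H+1$. Define $\sigma$ by \eqref{eq:sigma}, using the Poincar\'e map of \cite{NSZ11} and its return time. For all $R,\gamma,\eps>0$, the operator $-h^2\Delta+\mathcal V-E_0$ has $O(h^{-d_H+\sigma(\gamma)-\eps})$ resonances in $\{|\re z|<Rh,\ -\gamma h\le\im z\le0\}$.
\end{thm}

\subsubsection{Sketch of proof of Theorem \ref{thm:main}}
We keep the outer frame of \cite{Va23}. We take a power $M^n$ with $n\sim\vartheta\log(1/h)$, estimate a Hilbert--Schmidt norm with coherent states, and apply Jensen's formula.

In \cite{Va23}, $M$ is conjugated by an escape function, and a propagated coherent state is expanded to all orders. Such a state spreads over a length $h^{1/2}J^u_n$. The cubic terms of the phase then have size $h^{1/2}(J_n^u)^3$, which forces $\vartheta<1/(6\lambda_{\max})$.

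We instead fix \emph{both} ends of the evolution. Let $\delta$ be slightly larger than $h^{1/2}$. Up to negligible errors, a matrix element of $M^n$ between coherent states is an integral over $\delta$-pseudo-orbits. By shadowing, a pseudo-orbit whose two ends are within $O(\delta)$ of $\T$ stays within $O(\delta)$ of a trapped orbit. This fact is used twice.
\begin{itemize}
\item Let $\Pi$ be the sharp cutoff to a $C\delta$-neighborhood of $\T$. Observed every $n$ steps, a pseudo-orbit cannot leave this neighborhood and come back. The Schur complement formula therefore replaces $M^n$ by $\Pi M^n\Pi$.
\item In a tube of width $O(\delta)$ around an orbit, $M$ differs from its linearization by about $\delta^3/h\approx h^{1/2}$. The linearized evolution has matrix elements $O((J^u_n)^{-1/2})$. The error is thus harmless as long as $J_n^u\le h^{-1}$, which allows any $\vartheta<1/\lambda_{\max}$.
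\end{itemize}
Summing the squares over all tubes gives about $h^{-d_H}e^{nP(2\gamma t_{ret}-\varphi_u)}$.

Several of these ideas have precedents. The Jensen argument is that of \cite{Dy19}, also used in \cite{Va23}. A reduction to an $h^{1/2}$-neighborhood of $\T$ is made in \cite{NSZ14}, with an escape function and a Grushin problem. The heuristic that the rest of the operator is nilpotent goes back to \cite{ST04}, and long-time propagation replaces fine escape functions in \cite{Dy19,DG17}. Faure \cite{Fa07} localized traces at logarithmic times to neighborhoods of size $h^{1/2-\eps}$ of periodic orbits, and used normal forms there. Lifting an operator to phase space in order to compare it with linear models is a method of Faure and Tsujii \cite{FT15}. Finally, Lemma \ref{lem:disp} is a variant of the hyperbolic dispersion estimates of \cite{An08,NZ09}.

\para{Plan of the paper.}
Section \ref{sec:semi} describes one step of the quantum map, and Section \ref{sec:dyn} collects what we need about pseudo-orbits. Section \ref{sec:main} derives Theorem \ref{thm:main} from Proposition \ref{prop:key}, which is proved in Section \ref{sec:key}. Section \ref{sec:appl} treats the two scattering problems.

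\para{Notations.}
Constants $C$ may change from line to line. They may depend on $F$, on the bounds in (H1)--(H2) and on fixed parameters such as $\eps$. They never depend on $h$, on $z$, on an orbit or on its length. We write $\one_X$ for multiplication by the indicator function of $X$, and $B(\zeta,s)$ for a closed Euclidean ball.

\section{Semiclassical preliminaries}\label{sec:semi}

We denote the Weyl quantization by $\op$. The class $S_\eta$ is defined by the bounds $|\partial^ka|\le C_kh^{-\eta|k|}$, and $S_{0^+}=\bigcap_{\eta>0}S_\eta$. The standard facts recalled in the next two subsections can be found in \cite{Zw12,CR12}.

\subsection{Coherent states and metaplectic operators}
For $\rho=(x_0,\xi_0)\in\R^2$ let
\[
g_\rho(x)=(\pi h)^{-1/4}e^{i\xi_0x/h}e^{-(x-x_0)^2/2h}.
\]
The map $Wu(\rho)=\langle u,g_\rho\rangle$ is an isometry from $L^2(\R)$ into $L^2(\R^2,\nu)$, where $d\nu=d\rho/2\pi h$. For a bounded operator $A$ on $L^2(\R)$, the operator
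\[
\widehat A=WAW^*
\]
has kernel $(\rho',\rho)\mapsto\langle Ag_\rho,g_{\rho'}\rangle$ with respect to $\nu$. The map $A\mapsto\widehat A$ preserves products, operator norms, Hilbert--Schmidt norms and Fredholm determinants.

An affine symplectic map $G$ of $\R^2$ has a \emph{quantization}: a unitary $U$, unique up to a phase, such that $U^*\op(a)U=\op(a\circ G)$. A product of quantizations quantizes the composed map. If $L$ is the linear part of $G$, then
\begin{equation}\label{eq:meta}
|\langle Ug_\rho,g_{\rho'}\rangle|^2\le\frac2{\|L\|}\exp\Big(-\frac{|\rho'-G\rho|^2}{h(1+\|L\|^2)}\Big).
\end{equation}
Indeed, the left side is $2\pi h$ times the integral of the product of the two Wigner functions. These are Gaussian densities with means $G\rho$, $\rho'$ and covariances $\frac h2LL^T$, $\frac h2I$. The left side therefore equals $2(\det\Sigma)^{-1/2}e^{-\langle\Sigma^{-1}v,v\rangle/h}$, where $v=\rho'-G\rho$ and $\Sigma=I+LL^T$. The eigenvalues of $\Sigma$ are $1+\|L\|^{\pm2}$, which gives \eqref{eq:meta}.

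\subsection{Fourier integral operators}\label{sec:FIO}
Consider operators of the form
\begin{equation}\label{eq:S}
Su(x)=(2\pi h)^{-1/2}\int e^{i\psi(x,y)/h}a(x,y)u(y)\,dy .
\end{equation}
Here $\psi\in C_c^\infty(\R^2;\R)$ is fixed, $a$ is supported in a fixed compact set $Z$, and $\partial^2_{xy}\psi\ne0$ near $Z$. We say that $S$ is associated with $F$ if $F(y,-\partial_y\psi)=(x,\partial_x\psi)$ for $(x,y)$ near $Z$. If instead $\psi$ is a quadratic polynomial and $a=|\partial^2_{xy}\psi|^{1/2}$, then \eqref{eq:S} quantizes the affine map generated by $\psi$.

Near each point, the graph of $F$ is parametrized by the final position together with either the initial position or the initial momentum. The second case reduces to the first by the semiclassical Fourier transform $\mathcal F_h$, which quantizes the rotation $\mathcal J(x,\xi)=(\xi,-x)$.

The class $I_{0^+}$ of \cite[\S3.4]{NSZ14} and \cite{Va23}, whose elements are microlocalized on a compact part of the graph, thus has the following usual description. For each $\eta>0$, $M$ is a finite sum, up to $\hinf$ in trace norm, of two kinds of terms:
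\begin{itemize}
\item operators $S$ associated with $F$, with $a\in S_\eta$;
\item operators $S\mathcal F_h$, with $S$ associated with $F\circ\mathcal J^{-1}$ and $a\in S_\eta$.
\end{itemize}
Since $\mathcal F_hg_\rho$ equals $g_{\mathcal J\rho}$ up to a phase, the kernel estimates below for terms of the first kind also cover terms of the second kind.

\subsection{One step of the quantum map}
Fix $0<\eps<1/20$, take the symbols $a$ in $S_\eps$, and set
\[
\delta=h^{1/2-\eps}.
\]
A ball of radius $C\delta$ has $\nu$-measure $O(h^{-2\eps})$.

\begin{lem}\label{lem:loc}
There is a compact neighborhood $\mathcal K\subset\widetilde D$ of $\T$ with the following property. Define $M^\flat$ by restricting the kernel of $\widehat M$ to $\{\rho\in\mathcal K,\ |\rho'-F\rho|\le\delta\}$. Then $\|\widehat M-M^\flat\|_{HS}=\hinf$.
\end{lem}

\begin{proof}
Consider a term \eqref{eq:S}. For $\rho'=(x_1,\xi_1)$ and $\rho=(y_1,\eta_1)$, put $w_1=(x_1,y_1)$ and $\omega_1=(\xi_1,-\eta_1)$. Then
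\begin{equation}\label{eq:kernel}
\langle Sg_\rho,g_{\rho'}\rangle=\frac1{\pi\sqrt2}\int_{\R^2}e^{i(\psi(w)-\omega_1\cdot w)/h}a(w)e^{-|v|^2/2}\,dv,\qquad w=w_1+h^{1/2}v .
\end{equation}
Up to a constant, the phase is $h^{-1/2}(\nabla\psi(w_1)-\omega_1)\cdot v$ plus a function whose $v$-derivatives are all $O(1+|v|)$. The $v$-derivatives of $a(w)$ are bounded, and they vanish for $|v|<h^{-1/2}d(w_1,Z)$. Integration by parts bounds \eqref{eq:kernel}, for every $N$, by
\[
C_N\big(1+h^{-1/2}|\nabla\psi(w_1)-\omega_1|+h^{-1/2}d(w_1,Z)\big)^{-N}.
\]
Let $\Gamma$ be the compact part of the graph of $F$ parametrized by $Z$. As $\nabla\psi$ is Lipschitz,
\begin{equation}\label{eq:decay}
|\langle Sg_\rho,g_{\rho'}\rangle|\le C_N\big(1+h^{-1/2}d((\rho',\rho),\Gamma)\big)^{-N}.
\end{equation}
Choose $\mathcal K$ to be a neighborhood of $\T$ and of the $\rho$-projections of the finitely many sets $\Gamma$. Every discarded pair $(\rho',\rho)$ is then at distance at least $\delta/C$ from each $\Gamma$. It remains to integrate the square of \eqref{eq:decay} over these pairs.
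\end{proof}

For $\zeta\in\T$, let $F_\zeta(\rho)=F\zeta+d_\zeta F(\rho-\zeta)$ be the affine approximation of $F$.

\begin{lem}\label{lem:lin}
Fix $A\ge1$. For $\zeta\in\T$ and $z\in\Omega$ there is a quantization $U$ of $F_\zeta$ such that
\[
\big\|\one_{B(F\zeta,A\delta)}\big(\widehat M-\alpha_z(\zeta)\widehat U\big)\one_{B(\zeta,A\delta)}\big\|_{HS}\le Ch^{1/2-5\eps}.
\]
\end{lem}

\begin{proof}
Let $\rho\in B(\zeta,A\delta)$ and $\rho'\in B(F\zeta,A\delta)$. For a term \eqref{eq:S}, fix a small compact neighborhood $Z'$ of $Z$. If $(F\zeta,\zeta)$ is not parametrized by a point of $Z'$, its distance to $\Gamma$ is at least $1/C$. The term then contributes $\hinf$ to the kernel, by \eqref{eq:decay}.

Otherwise, let $w_0\in Z'$ be this point and let $\psi_2$ be the second order Taylor polynomial of $\psi$ at $w_0$. It generates $F_\zeta$. Replacing $(\psi,a)$ by $(\psi_2,a(w_0))$ therefore turns $S$ into a bounded multiple of a quantization of $F_\zeta$. In \eqref{eq:kernel} we have $|w-w_0|\le C\delta(1+|v|)$, so
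\begin{align*}
\big|a(w)e^{i\psi(w)/h}-a(w_0)e^{i\psi_2(w)/h}\big|&\le Ch^{-\eps}|w-w_0|+Ch^{-1}|w-w_0|^3\\
&\le Ch^{1/2-3\eps}(1+|v|)^3 .
\end{align*}
Adding the terms, we find a quantization $U$ of $F_\zeta$ and a number $0\le c\le C$ such that
\begin{equation}\label{eq:pointwise}
|\langle(M-cU)g_\rho,g_{\rho'}\rangle|\le Ch^{1/2-3\eps}.
\end{equation}
Integrating over the two balls proves the lemma with $c$ in place of $\alpha_z(\zeta)$.

To identify $c$, take $\rho=\zeta$. Use \eqref{eq:pointwise} for $\rho'\in B(F\zeta,A\delta)$, and \eqref{eq:meta}, \eqref{eq:decay} for the other $\rho'$. Since $W$ is an isometry, this gives $\|Mg_\zeta-cUg_\zeta\|\le Ch^{1/2-4\eps}$. On the other hand, (H2) gives
\[
\|Mg_\zeta\|^2=\frac1{\pi h}\int b_z(\rho)e^{-|\rho-\zeta|^2/h}\,d\rho=\alpha_z(\zeta)^2+O(h^{1/2}).
\]
Hence $|c-\alpha_z(\zeta)|\le Ch^{1/2-4\eps}$. This suffices, because $\|\widehat U\one_B\|_{HS}=\nu(B)^{1/2}\le Ch^{-\eps}$ for $B=B(\zeta,A\delta)$.
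\end{proof}

\begin{lem}\label{lem:norm}
Fix a neighborhood $V_0\Subset V$ of $\T$. Then $\|\widehat M\one_{V_0}\|\le\sup_V\alpha_z+o(1)$ as $h\to0$.
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(V;[0,1])$ equal to $1$ near $\overline{V_0}$. Then $\op(\chi)g_\rho=g_\rho+\hinf$ uniformly for $\rho\in V_0$, so $\|\widehat M\one_{V_0}\|\le\|M\op(\chi)\|+\hinf$. The symbol calculus and the sharp G\aa rding inequality \cite[Chapter 4]{Zw12} give
\[
\|M\op(\chi)\|^2=\|\op(\chi^2b_z)\|+o(1)\le\sup_V\alpha_z^2+o(1).\qedhere
\]
\end{proof}

\section{Dynamical preliminaries}\label{sec:dyn}

In this section $\delta$ is a free parameter. A \emph{$\delta$-chain} is a finite or infinite sequence $(\rho_j)$ such that $\rho_j\in\mathcal K$ and $|\rho_{j+1}-F\rho_j|\le\delta$ whenever $\rho_j$ has a successor.

\subsection{Hyperbolic dynamics}
We begin with a linear estimate.

\begin{lem}\label{lem:linear}
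Let $0<\theta<1$. There are $\kappa,C>0$ with the following property. Let $\zeta\in\T$, $\delta\ge0$, and let $v_0,\dots,v_m\in\R^2$ satisfy $|v_{j+1}-d_{F^j\zeta}F\,v_j|\le\delta+\kappa|v_j|$ for $j<m$. Then
\begin{equation}\label{eq:linear}
|v_j|\le C\big(J^u_j(\zeta)^{-\theta}|v_0|+J^u_{m-j}(F^j\zeta)^{-\theta}|v_m|+\delta\big),\qquad 0\le j\le m.
\end{equation}
In particular, there is $s_\theta>0$ such that \eqref{eq:linear} holds for $v_j=\rho_j-F^j\zeta$ whenever $(\rho_j)$ is a $\delta$-chain and $\max_j|v_j|\le s_\theta$.
\end{lem}

\begin{proof}
We may assume $\delta>0$. Put $\tau_j=\log J^u_j(\zeta)$ and $e_j=v_{j+1}-d_{F^j\zeta}F\,v_j$. For $i\le j$ we have $\tau_j-\tau_i\ge\lambda_0(j-i)-C$. The map $F$ preserves area, and the angle between $E_u$ and $E_s$ is bounded below. So between times $i$ and $j$, stable vectors are multiplied in norm by at most $Ce^{\tau_i-\tau_j}$. Solving the recurrence forward for the stable component and backward for the unstable component gives
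\[
|v_j|\le C\Big(e^{-|\tau_j|}|v_0|+e^{-|\tau_m-\tau_j|}|v_m|+\sum_{i<m}e^{-|\tau_i-\tau_j|}|e_i|\Big).
\]
Let $w_j=e^{-\theta|\tau_j|}|v_0|+e^{-\theta|\tau_m-\tau_j|}|v_m|+\delta$ and $Y=\max_j|v_j|/w_j$. We have
\[
|e_i|\le(1+\kappa Y)w_i\le(1+\kappa Y)e^{\theta|\tau_i-\tau_j|}w_j,\qquad \sum_ie^{-(1-\theta)|\tau_i-\tau_j|}\le C .
\]
Thus $Y\le C(1+\kappa Y)$ with $C$ independent of $\kappa$. Choosing $\kappa=1/(2C)$ gives $Y\le2C$, which is \eqref{eq:linear}. For a chain, Taylor's formula gives $|e_j|\le\delta+C|v_j|^2$, and the last assertion follows.
\end{proof}

Set $\mu=e^{-\lambda_0/2}$. For $\theta=1/2$, the bound \eqref{eq:linear} implies
\begin{equation}\label{eq:mu}
|v_j|\le C\big(\mu^{\min(j,m-j)}(|v_0|+|v_m|)+\delta\big).
\end{equation}
We combine this with the shadowing lemma \cite[Theorem 18.1.2]{KH95}. It states that $\T$ has a neighborhood with the following property: for each $s>0$ there is $\delta>0$ such that every bi-infinite $\delta$-chain in this neighborhood stays within $s$ of a full orbit of $F$. Such an orbit lies in $\T$ by definition.

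\begin{lem}\label{lem:shadow}
There are $s_*,\delta_*,C_*>0$ with the following property. Let $\rho_0,\dots,\rho_m$ be a $\delta$-chain with $\delta\le\delta_*$, and let $s=\max(d(\rho_0,\T),d(\rho_m,\T))$. Then
\begin{equation}\label{eq:convex}
d(\rho_j,\T)\le C_*\big(\mu^{\min(j,m-j)}s+\delta\big),\qquad0\le j\le m .
\end{equation}
If $s\le s_*$, there is $\zeta\in\T$ such that $|\rho_j-F^j\zeta|$ satisfies the same bound.
\end{lem}

\begin{proof}
We first record a consequence of compactness.
\begin{itemize}
\item[$(*)$] For each $\eta>0$ there is $m_0$ such that, in a $(1/m_0)$-chain, every point with at least $m_0$ predecessors and $m_0$ successors is within $\eta$ of $\T$.
\end{itemize}
If this failed, a diagonal extraction would give a full orbit in $\mathcal K$ through a point outside $\T$.

Suppose that $s$ and $\delta$ are small. Choose points of $\T$ nearest to $\rho_0$ and to $\rho_m$. Extend the chain by the past of the first and the future of the second. The result is a bi-infinite $C(s+\delta)$-chain, which is close to $\T$ by $(*)$. The shadowing lemma gives $\zeta\in\T$ such that $v_j=\rho_j-F^j\zeta$ satisfies $|v_j|\le s_{1/2}$ for all $j\in\Z$. Apply \eqref{eq:mu} on $[-l,l]$ and let $l\to\infty$. This yields $|v_j|\le C(s+\delta)$ for all $j$, in particular for $j=0$ and $j=m$. Applying \eqref{eq:mu} to the original $\delta$-chain now proves the lemma for $s\le s_*$, with $s_*$ small enough.

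Suppose that $s>s_*$. Take $m_0$ from $(*)$ with $\eta=s_*$, and require $\delta_*\le1/m_0$. If $\min(j,m-j)\ge m_0$, apply the first case to $\rho_{m_0},\dots,\rho_{m-m_0}$. For the other $j$, \eqref{eq:convex} holds with $C_*$ large, since $d(\rho_j,\T)$ is bounded.
\end{proof}

The next lemma says that a chain which is not too long is determined by its two ends.

\begin{lem}\label{lem:tube}
Let $\lambda>\lambda_{\max}$. Then $J^u_n\le Ce^{\lambda n}$ on $\T$ for all $n\ge0$. Moreover, for each $C_1\ge1$ there are $C_2\ge C_1$ and $c>0$ with the following property. Suppose that $\delta e^{\lambda n/2}\le c$, that $\zeta\in\T$, and that a $\delta$-chain satisfies $|\rho_j-F^j\zeta|\le C_1\delta$ for $j=0$ and $j=n$. Then $|\rho_j-F^j\zeta|\le C_2\delta$ for $0\le j\le n$.
\end{lem}

\begin{proof}
Take $\lambda_{\max}<\lambda'<\lambda$. The relatively open sets $\{J^u_k<e^{\lambda'k}\}$, $k\ge1$, cover $\T$, so finitely many of them do. Cutting an orbit into the corresponding blocks gives $J^u_n\le Ce^{\lambda'n}$, and hence $\|dF^{\pm n}\|\le Ce^{\lambda'n}$ on $\T$.

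For some fixed $k$ we therefore have $\|dF^{\pm k}\|<e^{\lambda k}$ on a neighborhood of $\T$. We iterate this bound for as long as two orbits remain close. Since $\T$ is bounded, we get
\begin{equation}\label{eq:growth}
|F^j\zeta-F^j\zeta'|\le Ce^{\lambda|j|}|\zeta-\zeta'|,\qquad\zeta,\zeta'\in\T,\ j\in\Z .
\end{equation}
By Lemma \ref{lem:shadow}, the chain stays within $C\delta$ of the orbit of some $\zeta'\in\T$. Use \eqref{eq:growth} from time $0$ if $j\le n/2$, and from time $n$ otherwise. This gives $|\rho_j-F^j\zeta|\le C\delta e^{\lambda n/2}$, which is at most $s_{1/2}$ if $c$ is small. Now \eqref{eq:mu} applies and concludes the proof.
\end{proof}

\subsection{Topological pressure and dimension}
The dimension enters only through the inequality
\begin{equation}\label{eq:bowen}
P(-d_H\varphi_u)\le0 .
\end{equation}
For basic sets this is part of Bowen's formula \cite{MM83}. In general it follows from Young's formula \cite{Yo82}. For an ergodic probability measure $\mathfrak m$ of a smooth surface diffeomorphism, with entropy $H(\mathfrak m)$ and exponents $\lambda_1>0>\lambda_2$, that formula says that the infimum of the Hausdorff dimensions of sets of full measure is $H(\mathfrak m)(1/\lambda_1-1/\lambda_2)$.\footnote{The formula is stated on compact surfaces. The totally disconnected set $\T$ lies inside finitely many disjoint closed discs in $\widetilde D$, and $F$ extends from these discs to a diffeomorphism of the sphere.} On $\T$ the exponents are $\pm\int\varphi_u\,d\mathfrak m$, so $H(\mathfrak m)\le d_H\int\varphi_u\,d\mathfrak m$. By the variational principle \cite[\S9.3]{Wa82}, $P(\varphi)$ is the supremum of $H(\mathfrak m)+\int\varphi\,d\mathfrak m$ over ergodic $\mathfrak m$. This proves \eqref{eq:bowen}.

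\begin{lem}\label{lem:count}
Let $\varphi\in C(\T)$ and $\eps>0$. There is $C$ such that, for all $n\ge1$ and $0<\delta<1$, every $(n,\delta)$-separated set $E\subset\T$ satisfies
\[
\sum_{\zeta\in E}e^{S_n\varphi(\zeta)}\le C\,\delta^{-2d_H-\eps}\,e^{n(P(\varphi)+\eps)} .
\]
\end{lem}

\begin{proof}
Let $0<\eta<1/2$ and $\theta=1-\eta$. Choose $0<s\le s_\theta/2$ such that $\varphi$ and $\varphi_u$ vary by at most $\eta$ between points at distance at most $s$. For each $k\ge1$ fix a maximal $(k,s)$-separated set $G_k$. By maximality there is a map $\pi_k:\T\to G_k$ with $|F^j\zeta-F^j\pi_k\zeta|\le s$ for $0\le j<k$. The definition of the pressure and \eqref{eq:bowen} give
\begin{equation}\label{eq:Gk}
\sum_{y\in G_k}e^{S_k\varphi(y)}\le Ce^{k(P(\varphi)+\eta)},\qquad\sum_{y\in G_k}J^u_k(y)^{-d_H}\le Ce^{k\eta}.
\end{equation}

Let $\Lambda=(A/\delta)^{1/\theta}$, with $A$ a large constant. For $\zeta\in E$, let $k_-$ and $k_+$ be the least positive integers such that
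\[
J^u_{k_-}(F^{-k_-}\zeta)\ge\Lambda,\qquad J^u_{k_+}(F^n\zeta)\ge\Lambda .
\]
Both Jacobians are at most $C\Lambda$, so $k_\pm\le k_*:=\lambda_0^{-1}\log(C\Lambda)$. We encode $\zeta$ by three data:
\[
\big(k_-,\pi_{k_-}F^{-k_-}\zeta\big),\qquad\pi_n\zeta,\qquad\big(k_+,\pi_{k_+}F^n\zeta\big).
\]
Two points with the same code have orbits within $2s$ of each other for $-k_-\le j<n+k_+$. True orbits are $0$-chains, so \eqref{eq:linear} shows that they are within $C\Lambda^{-\theta}=C\delta/A$ for $0\le j<n$. If $A$ is large, the code is therefore injective on $E$.

A pair $(k,y)$ occurring as the first or third datum satisfies $J_k^u(y)\le C\Lambda e^{\eta k_*}$. By \eqref{eq:Gk}, the number of such pairs is at most
\[
\sum_{k\le k_*}\sum_{y\in G_k}\Big(\frac{C\Lambda e^{\eta k_*}}{J^u_k(y)}\Big)^{d_H}\le Ck_*\Lambda^{d_H}e^{2\eta k_*}\le C\delta^{-d_H-O(\eta)},
\]
where the constant in $O(\eta)$ depends only on $\lambda_0$. Finally $S_n\varphi(\zeta)\le S_n\varphi(\pi_n\zeta)+n\eta$. The sum over $E$ is thus at most $C\delta^{-2d_H-O(\eta)}e^{n(P(\varphi)+2\eta)}$, and we take $\eta$ small.
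\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The theorem is a consequence of Jensen's formula and the following proposition.

\begin{prop}\label{prop:key}
Let $0<\vartheta<1/\lambda_{\max}$ and $n=\lfloor\vartheta\log(1/h)\rfloor$. Let $\beta>0$, and let $\eps>0$ be small enough, depending on $\vartheta$. For small $h$ there is a holomorphic family of trace class operators $K(z)$, $z\in\Omega$, such that:
\begin{enumerate}
\item $\det(1-K(z))$ and $\det(1-M(z)^n)$ have the same zeros, with the same multiplicities;
\item $\|K(z_0)\|\le1/2$ at the point $z_0=iR/2$;
\item for $z\in\Omega$ with $\im z\ge-\beta$,
\[
\|K(z)\|_{HS}^2\le C\,h^{-d_H-13\eps}\,e^{n(P(2\beta t_{ret}-\varphi_u)+\eps)} .
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\beta>\gamma$ and apply the proposition with a small parameter $\eps'$. Let $\mathcal N$ be the right side of (3), and set $f(z)=\det(1-K(z)^2)$. The function $\det(1-M)$ divides $\det(1-M^n)$, and $\det(1-K)$ divides $f$. By (1), it suffices to count the zeros of $f$.

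We use the inequality $\log|\det(1+A)|\le\|A\|_{tr}$. On the rectangle $\Omega'=\Omega\cap\{\im z>-\beta\}$ it gives $\log|f|\le\|K\|^2_{HS}\le\mathcal N$. At $z_0$, together with (2), it gives
\[
-\log|f(z_0)|=\log\big|\det\big(1+K^2(1-K^2)^{-1}\big)\big|\le2\mathcal N .
\]
Map $\Omega'$ conformally onto the unit disc, sending $z_0$ to $0$. By Jensen's formula, the number of zeros of $f$ in a fixed compact subset of $\Omega'$ is at most
\[
C\Big(\sup_{\Omega'}\log|f|-\log|f(z_0)|\Big)\le C\mathcal N\le C\,h^{-d_H-\vartheta P(2\beta t_{ret}-\varphi_u)-(13+\vartheta)\eps'} .
\]
The pressure is continuous in $\beta$. Choose $\beta$ close to $\gamma$. Choose $\vartheta$ close to $1/\lambda_{\max}$ if $\sigma(\gamma)>0$, and close to $0$ otherwise. For $\eps'$ small, the exponent is then at least $-d_H+\sigma(\gamma)-\eps$.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

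Fix $\lambda>\lambda_{\max}$ with $\lambda\vartheta<1$. We take $\eps<1/20$ so small that $\lambda\vartheta\le1-3\eps$, and we return to $\delta=h^{1/2-\eps}$. Using the first assertion of Lemma \ref{lem:tube}, we have
\begin{equation}\label{eq:numerology}
\delta e^{\lambda n/2}\le h^{\eps/2},\qquad J^u_n\le Ch^{-1}.
\end{equation}

Consider a product
\begin{equation}\label{eq:word}
\one_{X_m}\widehat M\,\one_{X_{m-1}}\cdots\one_{X_1}\widehat M\,\one_{X_0},\qquad1\le m\le C\log(1/h),
\end{equation}
with measurable sets $X_j\subset\R^2$. Each of its partial products has norm at most $h^{-C}$. By Lemma \ref{lem:loc}, replacing every $\widehat M$ by $M^\flat$ changes it by $\hinf$ in Hilbert--Schmidt norm. The kernel then becomes an integral over the $\delta$-chains with $\rho_j\in X_j$. In particular, \eqref{eq:word} is $\hinf$ when there is no such chain. In this section, errors $\hinf$ are in Hilbert--Schmidt norm unless we say otherwise.

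\subsection{Reduction to a neighborhood of the trapped set}\label{sec:schur}
With $C_*$ from Lemma \ref{lem:shadow}, set
\[
X=\{\rho:d(\rho,\T)\le2C_*\delta\},\quad\Pi=\one_X,\quad\Pi'=1-\Pi,\quad T=\widehat M^{\,n},\quad Q=\Pi'T\Pi' .
\]
Let $k$ be the least integer with $k\vartheta\log(1/\mu)>1$. It is independent of $h$, and $\mu^{kn}\le h$ for small $h$. We claim that
\begin{equation}\label{eq:noreturn}
Q^{2k}=\hinf,\qquad\Pi T\Pi'Q^l\,\Pi'T\Pi=\hinf\quad(0\le l<2k).
\end{equation}
A chain contributing to the first product has $2kn$ steps and $\rho_{kn}\notin X$. But for small $h$, \eqref{eq:convex} gives
\[
d(\rho_{kn},\T)\le C_*(Ch+\delta)\le2C_*\delta .
\]
A chain contributing to the second product has $(l+2)n$ steps, both ends in $X$, and $\rho_n\notin X$. But for small $h$, \eqref{eq:convex} gives
\[
d(\rho_n,\T)\le C_*(2C_*\mu^n\delta+\delta)\le2C_*\delta .
\]
So no chain contributes in either case, which proves \eqref{eq:noreturn}.

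It follows that $1-Q$ is invertible for all $z\in\Omega$, with $(1-Q)^{-1}=\sum_{l<2k}Q^l+\hinf$. Define
\[
K=\Pi T\Pi+\Pi T\Pi'(1-Q)^{-1}\Pi'T\Pi .
\]
This is a holomorphic family of trace class operators. The Schur complement formula reads
\[
\det(1-M^n)=\det(1-T)=\det(1-Q)\det(1-K).
\]
Since $\det(1-Q)$ does not vanish, (1) holds. Moreover, \eqref{eq:noreturn} gives
\begin{equation}\label{eq:K}
K=\Pi T\Pi+\hinf=\Pi(M^\flat)^n\Pi+\hinf .
\end{equation}

By \eqref{eq:convex}, a chain with both ends in $X$ stays in the neighborhood $V_0$ of Lemma \ref{lem:norm}. Hence $K=\Pi(\widehat M\one_{V_0})^n\Pi+\hinf$. As $\sup_V\alpha_{z_0}<1$, that lemma gives $\|K(z_0)\|\to0$. This proves (2).

\subsection{The estimate along one orbit}

\begin{lem}\label{lem:disp}
Fix $C_1\ge1$. For $\zeta\in\T$, let $B=B(\zeta,C_1\delta)$ and $B'=B(F^n\zeta,C_1\delta)$. Then
\[
\|\one_{B'}(M^\flat)^n\one_B\|_{HS}\le C\,h^{-6\eps}\,J^u_n(\zeta)^{-1/2}\prod_{j=0}^{n-1}\alpha_z(F^j\zeta).
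\]
\end{lem}

\begin{proof}
Write $\zeta_j=F^j\zeta$. Consider sequences with $\rho_0\in B$ and $\rho_n\in B'$ of two kinds: $\delta$-chains, and \emph{affine chains}, defined by $|\rho_{j+1}-F_{\zeta_j}(\rho_j)|\le\delta$. There is $C_2\ge C_1$ such that both kinds satisfy $|\rho_j-\zeta_j|\le C_2\delta$ for all $j$. For $\delta$-chains this is Lemma \ref{lem:tube}, which applies by \eqref{eq:numerology}. For affine chains it is Lemma \ref{lem:linear}.

Let $\chi_j=\one_{B(\zeta_j,C_2\delta)}$. Let $U_j$ be the quantization of $F_{\zeta_j}$ given by Lemma \ref{lem:lin} with $A=C_2$. Set
\[
A_j=\alpha_z(\zeta_j)^{-1}\chi_{j+1}M^\flat\chi_j,\qquad A_j'=\chi_{j+1}\widehat U_j\chi_j,\qquad U=U_{n-1}\cdots U_0 .
\]
The cutoffs $\chi_j$ remove no $\delta$-chain from $B$ to $B'$, so
\begin{equation}\label{eq:A}
\one_{B'}(M^\flat)^n\one_B=\Big(\prod_{j=0}^{n-1}\alpha_z(\zeta_j)\Big)\,\one_{B'}A_{n-1}\cdots A_0\one_B .
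\end{equation}
Similarly,
\begin{equation}\label{eq:Aprime}
\one_{B'}\widehat U\one_B=\one_{B'}A'_{n-1}\cdots A'_0\one_B+\hinf .
\end{equation}
To see this, restrict the kernel of each $\widehat U_j$ to $|\rho'-F_{\zeta_j}(\rho)|\le\delta$. The two products then coincide, because the $\chi_j$ remove no affine chain. By \eqref{eq:meta} and Schur's test, the restriction changes each $\widehat U_j$ by $\hinf$ in operator norm. The rightmost factor $\widehat U_0\one_B$ has Hilbert--Schmidt norm $O(h^{-\eps})$ and changes by $\hinf$ in that norm. This proves \eqref{eq:Aprime}.

We have $\|A_j'\|\le1$, and Lemmas \ref{lem:loc} and \ref{lem:lin} give $\|A_j-A'_j\|_{HS}\le Ch^{1/2-5\eps}$. By telescoping,
\begin{equation}\label{eq:tele}
\|A_{n-1}\cdots A_0-A'_{n-1}\cdots A'_0\|_{HS}\le Cnh^{1/2-5\eps}\big(1+Ch^{1/2-5\eps}\big)^n\le Ch^{1/2-6\eps}.
\end{equation}
By \eqref{eq:numerology}, this is at most $Ch^{-6\eps}J^u_n(\zeta)^{-1/2}$.

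Finally, $U$ quantizes an affine map with linear part $d_\zeta F^n$, whose norm is at least $J^u_n(\zeta)$. So \eqref{eq:meta} gives
\[
\|\one_{B'}\widehat U\one_B\|^2_{HS}\le\frac{2\,\nu(B)\,\nu(B')}{J^u_n(\zeta)}\le\frac{Ch^{-4\eps}}{J^u_n(\zeta)} .
\]
Together with \eqref{eq:A}, \eqref{eq:Aprime} and \eqref{eq:tele}, this proves the lemma.
\end{proof}

\subsection{End of the proof}
Let $E\subset\T$ be a maximal $(n,\delta)$-separated set. If the kernel of $\Pi(M^\flat)^n\Pi$ is nonzero at $(\rho',\rho)$, then a $\delta$-chain of $n$ steps joins $\rho\in X$ to $\rho'\in X$. By Lemma \ref{lem:shadow}, this chain stays within $C\delta$ of a trapped orbit. By maximality of $E$, that orbit is within $\delta$ of the orbit of some $\zeta\in E$ at times $0,\dots,n-1$, hence within $C\delta$ at time $n$. For a suitable $C_1$, the kernel therefore vanishes outside
\[
\bigcup_{\zeta\in E}B(F^n\zeta,C_1\delta)\times B(\zeta,C_1\delta).
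\]
If $\im z\ge-\beta$, then $\alpha_z\le e^{\beta t_{ret}}$. Put $\varphi=2\beta t_{ret}-\varphi_u$. Lemmas \ref{lem:disp} and \ref{lem:count} give
\[
\|\Pi(M^\flat)^n\Pi\|_{HS}^2\le Ch^{-12\eps}\sum_{\zeta\in E}e^{S_n\varphi(\zeta)}\le Ch^{-12\eps}\,\delta^{-2d_H-\eps}\,e^{n(P(\varphi)+\eps)} .
\]
Since $\delta\ge h^{1/2}$, assertion (3) follows from \eqref{eq:K}. This completes the proof of Proposition \ref{prop:key}, and of Theorem \ref{thm:main}. \qed

\section{Proof of the bounds for obstacles and for potentials}\label{sec:appl}

\subsection{The reduction to open quantum maps}
We use the same published reductions as \cite[Section 6]{Va23}. For any $R$ and $L$, they provide a holomorphic family $\mathbf M(z)$, $z\in\Omega$, of rank $O(h^{-1})$, and a family $M(z)$ satisfying (H1)--(H2), such that
\[
\|\mathbf M(z)-M(z)\|=O(h^L).
\]
The zeros of $\det(1-\mathbf M(z))$ give the resonances, with multiplicity, as follows.
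\begin{itemize}
\item For obstacles, they are the $z$ such that $h^{-1}+z$ is a resonance. This is \cite[Theorem 5 and Definition 2.1]{NSZ14}, after a change of spectral parameter. Here $F$ is the billiard map near its trapped set, and the amplitude in (H2) is given by the parametrix of \cite[Appendix II]{Ge88}.
\item For a potential, they are the $z$ such that $hz$ is a resonance of $-h^2\Delta+\mathcal V-E_0$. This is \cite[Theorems 1 and 2]{NSZ11}. Here $F$ is a Poincar\'e map.
\end{itemize}
In both cases $t_{ret}$ is the return time and $\T$ has dimension $2d_H$. The family $M$ may depend on $L$, but $F$ and $t_{ret}$ near $\T$ do not.

We check that Theorem \ref{thm:main} holds for $\mathbf M$ when $L$ is large. Both $\mathbf M$ and $M$ have trace norm $O(h^{-1})$, so $\|\mathbf M-M\|_{HS}=O(h^{(L-1)/2})$. The products used in \S\ref{sec:schur} have at most $C_F\log(1/h)$ factors, where $C_F$ depends only on $\lambda_0$ and $\lambda_{\max}$. By $(*)$, a chain stays in $V_0$ except for a bounded number of steps at each end. Lemma \ref{lem:norm}, with $V$ shrunk if necessary, then bounds the norm of \eqref{eq:word} by $Ce^{m(1+R\sup_\T t_{ret})}$.

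Now expand the products in powers of $\mathbf M-M$. The operators in \eqref{eq:noreturn}, and then $K$, change by $O(h^{L/2-L_0})$ in Hilbert--Schmidt norm, where $L_0$ does not depend on $L$. For $L$ large, $1-Q$ remains invertible and the three conclusions of Proposition \ref{prop:key} hold for $\mathbf M$. Section \ref{sec:main} then applies without change.

\subsection{Proof of Theorems \ref{thm:obstacle} and \ref{thm:potential}}
For obstacles, take $h=1/r$, $R'=2$ and $R>\max(2,\gamma)$. Theorem \ref{thm:main} for $\mathbf M$ gives $N(r,\gamma)\le Cr^{d_H-\sigma(\gamma)+\eps}$ for large $r$. Bounded values of $r$ are absorbed in the constant. Taking the better of this bound and Theorem \ref{thm:NSZ} proves Theorem \ref{thm:obstacle}.

For a potential, choose $\Omega$ to contain the closure of $\{|\re z|<R,\ -\gamma\le\im z\le0\}$. Theorem \ref{thm:main} for $\mathbf M$ is then Theorem \ref{thm:potential}. \qed

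\end{document}
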